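\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ed}{\mathcal{E}}
\newcommand{\Ve}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\mmod}{mod}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Nodal count with overlapping cycles]{The nodal count on quantum graphs with overlapping cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the number of zeros of a generic eigenfunction of an arbitrary compact quantum graph through the spectra of the graph and of the subgraphs obtained by deleting one cycle. This removes the disjointness hypothesis from a theorem of Band, Berkolaiko and Smilansky. Their original formula, which involves only spectral counting functions, is shown to hold whenever no two cycles share an edge. On every other graph the counting functions of subgraphs do not determine the nodal count of Schr\"odinger operators. Overlapping cycles also change the statistics. On complete bipartite graphs with one side of fixed size $m\geq3$, the normalized nodal surplus has a non-Gaussian limit for all rationally independent edge lengths. This disproves the universality conjecture of Alon, Band and Berkolaiko.
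\end{abstract}

\maketitle

\section{Introduction}

By Sturm's theorem, the $n$-th eigenfunction on an interval has $n-1$ zeros. On a graph with $\beta$ independent cycles, a generic $n$-th eigenfunction has between $n-1$ and $n-1+\beta$ zeros \cite{GSW,Ber08,BBS}. The excess over $n-1$ is called the nodal surplus. Band, Berkolaiko and Smilansky \cite[Theorem 4.2]{BBS} found that the surplus can be computed from eigenvalues alone if the cycles have no vertices in common. Each cycle then contributes $0$ or $1$, according to a parity which is read off the spectrum of the graph with that cycle deleted.

Later descriptions of the surplus apply to all graphs but use other data. The nodal--magnetic theorem \cite{Ber13,CdV13,BW} identifies it with the Morse index of the eigenvalue as a function of magnetic fluxes, and Band \cite{Band} rewrote this index in terms of the magnetic secular function. For discrete graphs, Berkolaiko, Bronski and Goresky \cite{BBG} express it as the index of a form on the cycle space, with weights taken from the eigenvector.

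Disjoint cycles are also the best understood case of the statistical problem. Alon, Band and Berkolaiko \cite{ABB18} proved that their surplus is binomially distributed. Following a suggestion in \cite{GSW}, they conjectured \cite[Conjecture 3.1]{ABB24} that the surplus is asymptotically Gaussian, with variance of order $\beta$, along every sequence of graphs with $\beta\to\infty$. They verified this for stower and mandarin graphs, and the conjecture is restated in the recent survey \cite[Section 4.3.1]{BG}. A discrete analogue, for random matrices, is known to fail: there the nodal count follows the limiting eigenvalue distribution \cite{AMU}. That result does not cover metric graphs.

Here we determine what becomes of the formula of \cite{BBS} when cycles overlap. After the definitions below, section~\ref{sec:det} introduces the vertex matrix and the spectral determinant. Section~\ref{sec:formula} proves a nodal count formula for all graphs (theorem~\ref{thm:main}). It also shows that counting functions suffice exactly when no two cycles share an edge (corollary~\ref{cor:cactus} and theorem~\ref{thm:nogo}). Section~\ref{sec:stat} disproves the Gaussian conjecture (theorem~\ref{thm:limit}). The last section lists what remains open, and the appendix states two results that we quote.

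\subsection{Quantum graphs}

Let $\Gamma=(\Ve,\Ed)$ be a compact metric graph with edge lengths $L_e$ and vertex degrees $d_v$. Loops and multiple edges are allowed. We consider $H=-d^2/dx^2+V$, where $V$ is real, bounded and piecewise continuous. A vertex either carries the Dirichlet condition or is \emph{free}. At a free vertex, functions are continuous and satisfy
\[
\sum_{e\ni v}\frac{df}{dx_e}(v)=\alpha_vf(v),\qquad \alpha_v\in\R,
\]
with derivatives taken into the edges. The case $\alpha_v=0$ is the Neumann condition. A Dirichlet condition decouples the edges, so we take Dirichlet vertices to have degree one. The eigenvalues are $\lambda_1\le\lambda_2\le\cdots$, and $N_\Gamma(\lambda)$ is the number of those strictly below $\lambda$.

A \emph{cycle} is a subgraph homeomorphic to a circle. For a cycle $C$, the graph $\Gamma_C$ is obtained by deleting the edges of $C$ and imposing the Dirichlet condition on all remaining edge ends at vertices of $C$. It may be disconnected or empty.

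\subsection{Nodal count}

Let $\Gamma$ be connected and $\beta=|\Ed|-|\Ve|+1$. We call $\lambda_n$ \emph{generic} if it is simple and its eigenfunction is nonzero at all free vertices. In this case $\mu_n$ denotes the number of zeros inside the edges, and
\[
\sigma_n=\mu_n-(n-1)
\]
is the nodal surplus. We write $\ind$ for the number of negative eigenvalues of a symmetric matrix or quadratic form.

\section{The vertex matrix and the spectral determinant}\label{sec:det}

The material of this section is essentially known; see \cite{Des,Fri} for the determinant. We include proofs in order to fix signs and normalization.

Let $s_e(\lambda)=y(L_e)$, where $y$ solves $Hy=\lambda y$ on $e$ with $y(0)=0$, $y'(0)=1$. Let $N_e$ be the counting function of $e$ with Dirichlet conditions at both ends. Suppose that $s_e(\lambda)\neq0$ for all $e$. Then a vector $x$ of values at the free vertices, extended by zero to the Dirichlet ones, has a unique extension $y_x$ solving the equation on every edge. The \emph{vertex matrix} $M(\lambda)$ is defined by
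\[
(Mx)_v=\alpha_vx_v-\sum_{e\ni v}\frac{dy_x}{dx_e}(v).
\]
If $h$ is the quadratic form of $H$ and $\lambda$ is real, then
\begin{equation}\label{eq:M}
\begin{split}
x^TMx&=h[y_x]-\lambda\|y_x\|^2\\
&=\sum_v\alpha_vx_v^2+\sum_{e=(u,v)}\Big(a_{e,u}x_u^2+a_{e,v}x_v^2-\frac{2x_ux_v}{s_e}\Big).
\end{split}
\end{equation}
By the standard estimates for Sturm--Liouville solutions, $s_e$ and $s_ea_{e,v}$ are entire functions of order at most $1/2$, and
\begin{equation}\label{eq:asym}
s_e(-t^2)\sim\frac{e^{tL_e}}{2t},\qquad a_{e,v}(-t^2)\sim t,\qquad t\to+\infty .
\end{equation}

\begin{lem}\label{lem:count}
Let $\lambda$ be real and $s_e(\lambda)\ne0$ for all $e$.
\begin{enumerate}
\item The map $x\mapsto y_x$ identifies $\ker M(\lambda)$ with $\ker(H-\lambda)$, and
\[
N_\Gamma(\lambda)=\sum_eN_e(\lambda)+\ind M(\lambda).
\]
\item We have $\sgn s_e=(-1)^{N_e}$. Let $f$ be a real solution on $e=(u,v)$ and put $w_e=f(u)f(v)/s_e$. Then $f$ has $N_e$ zeros if $w_e>0$, and $N_e+1$ zeros if $w_e<0$.
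\end{enumerate}
\end{lem}

\begin{proof}
The claim on kernels is the definition of $M$. The form domain is the direct sum of $\bigoplus_eH^1_0(e)$ and $\{y_x\}$. These subspaces are orthogonal with respect to $h-\lambda$, so their indices add. This proves (1).

By Sturm's oscillation theorem, the solution defining $s_e$ has $N_e$ interior zeros, which gives the sign of $s_e$. By the separation theorem, $f$ has $N_e$ or $N_e+1$ zeros. The sign of $f(u)f(v)$ fixes the parity of this number.
\end{proof}

\begin{lem}\label{lem:det}
Let $n_0$ be the multiplicity of $0$ in the spectrum of $\Gamma$. There is a unique real constant $c$ for which
\[
\Delta_\Gamma(\lambda)=c\,\lambda^{n_0}\prod_{\lambda_j\neq0}\Big(1-\frac\lambda{\lambda_j}\Big)
\]
satisfies $\Delta_\Gamma(-t^2)\sim t^pe^{tL}$ as $t\to+\infty$, for some real $p$ and $L$. Moreover,
\begin{equation}\label{eq:det}
\det M(\lambda)\prod_es_e(\lambda)=2^{-|\Ed|}\Big(\prod_{v\ \mathrm{free}}d_v\Big)\Delta_\Gamma(\lambda).
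\end{equation}
\end{lem}

\begin{proof}
Denote the left-hand side of \eqref{eq:det} by $D$. Insert a Neumann vertex $z$ into an edge $e$, cutting it into $e'$ and $e''$. Evaluating a Wronskian at $z$ shows that the new diagonal entry of the vertex matrix is $s_e/(s_{e'}s_{e''})$. The Schur complement of this entry is the old matrix. Hence $D$ is invariant under subdivision.

After a fine enough subdivision, no $s_e$ vanishes on a given disc. Thus $D$ is entire and its zeros are the eigenvalues. For real $\lambda$ we have $\frac{d}{d\lambda}x^TMx=-\|y_x\|^2$, which is negative definite. The order of a zero is therefore $\dim\ker M$, the multiplicity of the eigenvalue.

As an entire quotient of entire functions of order at most $1/2$, the function $D$ has order at most $1/2$. By Hadamard's theorem it is a constant multiple of the product in the statement. Finally, \eqref{eq:asym} gives $M(-t^2)=t\diag(d_v)+o(t)$. So $D(-t^2)\sim2^{-|\Ed|}(\prod d_v)\,t^pe^{tL}$, where $L=\sum L_e$ and $p$ is the number of free vertices minus $|\Ed|$.
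\end{proof}

We call $\Delta_\Gamma$ the \emph{spectral determinant}, and set it equal to $1$ for the empty graph. It depends only on the spectrum. For real $\lambda$ outside the spectrum,
\begin{equation}\label{eq:sign}
\sgn\Delta_\Gamma(\lambda)=(-1)^{N_\Gamma(\lambda)}.
\end{equation}

\section{The nodal count of graphs with arbitrary cycles}\label{sec:formula}

\subsection{Number of zeros on a general graph}

Orient the edges and the cycles arbitrarily. For $\theta\in\R^{\Ed}$, let $\theta(C)=\sum_{e\in C}\pm\theta_e$, with the plus sign when the orientations of $e$ and $C$ agree.

\begin{thm}\label{thm:main}
Let $\lambda_n$ be a generic eigenvalue of a connected graph $\Gamma$. Define the quadratic form
\begin{equation}\label{eq:Q}
Q_n(\theta)=(-1)^{n-1}\sum_{C}\Big(\prod_{v\in C}\frac2{d_v}\Big)\Delta_{\Gamma_C}(\lambda_n)\,\theta(C)^2,
\end{equation}
where the sum is over all cycles of $\Gamma$. Then $Q_n$ has rank $\beta$ and
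\[
\mu_n=n-1+\ind Q_n .
\]
\end{thm}

The proof uses the classical cycle expansion of a determinant \cite{Har} to recognize $Q_n$ as a magnetic Hessian. The index of that Hessian is then computed by the argument of Colin de Verdi\`ere \cite{CdV13}.

\begin{proof}
Let $f$ be the eigenfunction. Inserting Neumann vertices of degree two changes neither the coefficients in \eqref{eq:Q} nor the rank and index of $Q_n$. We insert them at points where $f\ne0$, until the graph is simple, has a free vertex, and every edge has $N_e(\lambda_n)=0$ and $s_e(\lambda_n)>0$.

An edge ending at a Dirichlet vertex now contains no interior zero, and it lies on no cycle. Let $\Ed'$ be the set of the other edges. Together with the free vertices they form a connected graph with $\beta$ independent cycles, and we regard $Q_n$ as a form on $\R^{\Ed'}$. By lemma~\ref{lem:count}, the matrix $M=M(\lambda_n)$ has index $n-1$, its kernel is spanned by $x=(f(v))_v$, and
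\[
\mu_n=\ind W,\qquad W(\theta)=\sum_{e=(u,v)\in\Ed'}w_e\theta_e^2,\qquad w_e=\frac{x_ux_v}{s_e}\neq0 .
\]

Let $M_\theta$ be the Hermitian matrix obtained from $M$ by multiplying $M_{uv}$ by $e^{i\theta_e}$ and $M_{vu}$ by $e^{-i\theta_e}$ for each $e=(u,v)$. Expand $\det M_\theta$ over permutations. Fixed points and transpositions give factors independent of $\theta$. The two orientations of a cycle $C$ together give the factor $-2\cos\theta(C)\prod_{e\in C}s_e^{-1}$. Since $\det M=0$ and $-2\cos y=-2+y^2+O(y^4)$, we get
\[
\det M_\theta=\sum_C\theta(C)^2\det M^{C}\prod_{e\in C}s_e^{-1}+O(|\theta|^4).
\]
Here $M^C$ is $M$ with the rows and columns of the vertices of $C$ removed, which is the vertex matrix of $\Gamma_C$. Multiply by $\prod_{e\in\Ed}s_e>0$ and apply \eqref{eq:det} to each $\Gamma_C$. A cycle has as many edges as vertices, so the quadratic term becomes a positive multiple of $(-1)^{n-1}Q_n(\theta)$.

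Let $\eta(\theta)$ be the eigenvalue of $M_\theta$ near zero. The product of the other eigenvalues has sign $(-1)^{n-1}$, so
\begin{equation}\label{eq:eta}
\eta(\theta)=c\,Q_n(\theta)+O(|\theta|^3),\qquad c>0.
\end{equation}

For a function $\phi$ on the free vertices, put $(d\phi)_{(u,v)}=\phi_v-\phi_u$. The equation $Mx=0$ gives $W(d\phi)=(x\phi)^TM(x\phi)$, where $x\phi$ is the pointwise product. Hence $W$ is nondegenerate on the range of $d$ and has index $n-1$ there. The $W$-orthogonal complement $\mathcal K$ of this range is therefore a complementary subspace of dimension $\beta$. On $\mathcal K$ the form $W$ is nondegenerate, with index $\mu_n-(n-1)$.

For $\theta\in\mathcal K$, the flow $(w_e\theta_e)$ has zero divergence at every vertex. This says that $\frac{d}{d\epsilon}M_{\epsilon\theta}\,x=0$ at $\epsilon=0$. Second order perturbation theory then gives
\[
\eta(\epsilon\theta)=\frac{\epsilon^2}{2|x|^2}\,x^T\frac{d^2M_{\epsilon\theta}}{d\epsilon^2}\Big|_{\epsilon=0}x+O(\epsilon^3)
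=\frac{\epsilon^2W(\theta)}{|x|^2}+O(\epsilon^3).
\]
By \eqref{eq:eta}, $Q_n$ is a positive multiple of $W$ on $\mathcal K$. Since $Q_n(\theta+d\phi)=Q_n(\theta)$, the theorem follows.
\end{proof}

Call a cycle $C$ \emph{odd} or \emph{even} according to the parity of $n-1+N_{\Gamma_C}(\lambda_n)$. Let $\beta_{\rm odd}$ and $\beta_{\rm even}$ be the dimensions of the spans of the odd and of the even cycles in the real cycle space.

\begin{cor}\label{cor:cactus}
Under the assumptions of theorem~\ref{thm:main},
\[
\beta-\beta_{\rm even}\le\sigma_n\le\beta_{\rm odd}.
\]
If no two cycles of $\Gamma$ share an edge, then
\begin{equation}\label{eq:cactus}
\mu_n=n-1+\sum_C\mmod_2\big(n-1+N_{\Gamma_C}(\lambda_n)\big).
\end{equation}
\end{cor}

\begin{proof}
By \eqref{eq:sign}, odd cycles have nonpositive coefficients in $Q_n$ and even cycles have nonnegative ones. So $Q_n\geq0$ on a subspace of codimension $\beta_{\rm odd}$, and $Q_n\le0$ on a subspace of codimension $\beta_{\rm even}$. Its numbers of negative and positive eigenvalues are $\sigma_n$ and $\beta-\sigma_n$, which proves the bounds.

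If no two cycles share an edge, the cycles form a basis of the cycle space. Both bounds then equal the number of odd cycles.
\end{proof}

For cycles without common vertices, \eqref{eq:cactus} is \cite[Theorem 4.2]{BBS}.

\begin{remark}
The simplest graph not covered by \eqref{eq:cactus} has two vertices joined by three edges. For it, $Q_n$ is a positive multiple of
\[
(-1)^{n-1}\big[s_1(\theta_2-\theta_3)^2+s_2(\theta_3-\theta_1)^2+s_3(\theta_1-\theta_2)^2\big].
\]
Thus $\sigma_n=1$ if $s_1s_2+s_2s_3+s_3s_1<0$. Otherwise $\sigma_n$ is $0$ or $2$, according to whether $(-1)^{n-1}(s_1+s_2+s_3)$ is positive or negative.
\end{remark}

\subsection{Counting functions do not suffice when cycles share an edge}

Theorem~\ref{thm:main} uses the values of the determinants, and not only their signs. We now show that this cannot be avoided, even with a much larger supply of auxiliary graphs.

A \emph{reassembly} of $\Gamma$ is formed by choosing a subset of the edges, each with its potential, and grouping their ends into vertices in any way. Each new vertex receives the Neumann or the Dirichlet condition. If $\Gamma$ has Neumann conditions, all the graphs $\Gamma_C$ are reassemblies.

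\begin{thm}\label{thm:nogo}
Let $\Gamma$ be a connected graph in which two distinct cycles share an edge. Give it unit edge lengths and Neumann conditions. There are piecewise constant potentials $V^+$ and $V^-$ such that
\begin{enumerate}
\item for both potentials, $\lambda_2=0$ is a generic eigenvalue;
\item for every reassembly $\Gamma'$, the number $N_{\Gamma'}(0)$ is the same for both potentials, and $0$ is not an eigenvalue of $\Gamma'$ unless $\Gamma'=\Gamma$;
\item $\mu_2=2$ for $V^+$, whereas $\mu_2\geq3$ for $V^-$.
\end{enumerate}
\end{thm}

\begin{proof}
We first construct two vertex matrices and then realize them by potentials.

\emph{Step 1: the matrices.}
The graph contains two vertices $a\neq b$ joined by three internally disjoint paths. Put $a$ into a set $\mathcal A$, and the other vertices of these paths into a set $\mathcal B$. Add the remaining vertices one at a time, each to a set containing one of its neighbours. This partitions $\Ve$ into two connected sets, joined by $m\ge3$ \emph{crossing} edges.

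Put $p^\pm_e=1$ on all crossing edges except one, $e_*$, and put $p^\pm_{e_*}=-(m-1)\pm1<0$. Put $p_e^\pm=K>0$ on the other edges. Consider the forms
\[
K\sum_{(u,v)\text{ not crossing}}(x_u-x_v)^2+x_a^2+x_b^2-2\sum_{e=(u,v)\text{ crossing}}p^\pm_ex_ux_v .
\]
The first sum vanishes exactly on the vectors constant on $\mathcal A$ and on $\mathcal B$. On these vectors the remaining terms equal $(x_a\mp x_b)^2$. So for large $K$ the lowest eigenvalue is simple, with an eigenvector $x^\pm$ close to $\one_{\mathcal A}\pm\one_{\mathcal B}$.

Fix such a $K$ and subtract the lowest eigenvalue. We obtain positive semidefinite matrices $M^\pm$ with kernels spanned by $x^\pm$. We may assume that the entries of $x^+$ are pairwise distinct, and likewise those of $x^-$. Indeed, we can perturb $x^\pm$ slightly and adjust the diagonal of $M^\pm$ so that $M^\pm x^\pm=0$ still holds; the other eigenvalues remain positive. The number of edges with $p_e^\pm x^\pm_ux^\pm_v<0$ is $1$ for the upper sign and $m-1$ for the lower sign.

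\emph{Step 2: the edges.}
Call a set of edge ends \emph{balanced} if it contains either all or none of the ends at each vertex of $\Gamma$. Choose numbers $\gamma_{e,v}$, one for each end, whose sum $\gamma(S)$ over a set $S$ vanishes exactly when $S$ is balanced. A generic choice with zero sum at every vertex has this property. Choose also numbers $\tilde a^\pm_{e,v}$ such that \eqref{eq:M}, with $\alpha_v=0$, $s_e=1/p^\pm_e$ and $a_{e,v}=\tilde a^\pm_{e,v}$, is the form of $M^\pm$. The same is then true for
\[
a^\pm_{e,v}=\tilde a^\pm_{e,v}+R\gamma_{e,v},\qquad R>0 .
\]

We realize these data at $\lambda=0$ by point masses. On $e=[0,1]$ consider the form
\[
\int_0^1y'^2\,dx+g_0y(0)^2+\Big(\frac4p-4\Big)y(\tfrac12)^2+g_1y(1)^2 .
\]
Its stationary value for given end values $y_0,y_1$ is
\[
(2-p+g_0)y_0^2+(2-p+g_1)y_1^2-2p\,y_0y_1 .
\]
We take $p=p_e^\pm$ and choose $g_0,g_1$ to produce the coefficients $a^\pm_{e,v}$. On $H^1_0(e)$ the form is nondegenerate, with index $1$ if $p<0$ and $0$ if $p>0$. Hence, for both signs, $N_{e_*}(0)=1$ and all other $N_e(0)$ vanish. The proof of lemma~\ref{lem:count}(1) applies to these forms. It shows that $0$ is a simple eigenvalue of $\Gamma$ and that it is the second one.

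\emph{Step 3: the reassemblies.}
Let $\Gamma'\ne\Gamma$ be a reassembly. View its Neumann vertices as sets $S$ of edge ends. Its vertex matrix is $R\diag(\gamma(S))$ plus a matrix independent of $R$.

The block corresponding to the balanced sets is the restriction of the form $M^\pm$ to a subspace defined by equations $x_v=0$ and $x_u=x_v$. At least one such equation is present, because $\Gamma'\neq\Gamma$. The subspace therefore does not contain $x^\pm$, and the block is positive definite. Taking the Schur complement, we see that for large $R$ the whole matrix is nonsingular, with index $\#\{S:\gamma(S)<0\}$. This number is the same for both signs. There are finitely many reassemblies, so one value of $R$ serves for all. Lemma~\ref{lem:count}(1) now gives (2).

\emph{Step 4: bounded potentials.}
Replace each point mass by a step of width $\epsilon$ with the same integral, supported on the same edge. This changes the forms by $O(\epsilon^{1/2})\|y\|^2_{H^1}$. As $\epsilon\to0$, each eigenvalue of each reassembly converges, and the second eigenfunction of $\Gamma$ converges uniformly. Subtract the small constant $\lambda_2$ from each potential. For small $\epsilon$, statements (1) and (2) hold, and the numbers $N_e$ and the signs of the vertex values are unchanged. Lemma~\ref{lem:count}(2) gives $\mu_2=1+1$ for $V^+$ and $\mu_2=1+(m-1)$ for $V^-$.
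\end{proof}

\begin{remark}
Potentials are not needed if only the graphs $\Gamma_C$ are to be matched. Take $V=0$ and $\lambda=k^2$ with $k=1/2$. Choose $L_e<2\pi/k$ with $k/\sin kL_e=p_e^\pm$, and choose the $\alpha_v$ so that the vertex matrix is $M^\pm$. The numbers $N_{\Gamma_C}(\lambda)$ then agree for the two signs, while the nodal counts are $2$ and $m$.
\end{remark}

\section{The nodal surplus of complete bipartite graphs}\label{sec:stat}

In this section $V=0$, all vertex conditions are Neumann, and the edge lengths are rationally independent. Each value of $\sigma_n$ then has a limiting frequency among the generic eigenvalues \cite{ABB18}, and these frequencies define a random variable $\sigma$. The conjecture of \cite{ABB24} asserts in particular that $(\sigma-\beta/2)/\sqrt{\Var\sigma}$ tends to the standard normal law whenever $\beta\to\infty$.

\begin{thm}\label{thm:limit}
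Fix $m\geq3$. Let $\sigma^{(r)}$ be the nodal surplus of the complete bipartite graph $K_{m,r+1}$, for which $\beta=(m-1)r$. Its distribution is the same for all rationally independent edge lengths. There is a non-constant random variable $Y$ with values in $[0,1/4]$ such that, as $r\to\infty$,
\[
\frac{\Var\sigma^{(r)}}{\beta}\to\E Y>0,\qquad
\frac{\sigma^{(r)}-\beta/2}{\sqrt{\Var\sigma^{(r)}}}\ \xrightarrow{\ d\ }\ \sqrt{\frac{Y}{\E Y}}\;\xi ,
\]
where $\xi$ is standard normal and independent of $Y$. The limit has variance $1$ and fourth moment $3\,\E (Y^2)/(\E Y)^2>3$, so it is not Gaussian.
\end{thm}

The variable $Y$ is given in \eqref{eq:Y} below.

\subsection{An outline of the proof}

The graph consists of $r+1$ stars, numbered $0,\ldots,r$, attached to the same $m$ vertices, which we call hubs. Up to a bounded error, the surplus is a sum of contributions of the stars. An approximation of this kind was used for mandarin graphs in \cite{ABB24}. The new feature is that the variance of each contribution depends on the vector $x$ of values of the eigenfunction at the hubs. This vector is determined by a sum of heavy-tailed random matrices. Its direction stays random in the limit and becomes independent of the Gaussian fluctuations. The limit is therefore a normal law with a random variance.

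\subsection{Towards a proof of theorem~\ref{thm:limit}}

We use the notation of theorem~\ref{thm:BG}. A point of $\T^{\Ed}$ is written $(\kappa^0,\ldots,\kappa^r)$, where $\kappa^i\in\T^m$ lists the phases on the $i$-th star. Let $\one=(1,\dots,1)\in\R^m$.

\begin{lem}\label{lem:sample}
Let $\kappa^0,\ldots,\kappa^r$ be independent and uniform. Almost surely there are exactly $2m$ values $s\in[0,2\pi)$ with $(\kappa^0+s\one,\kappa^1,\ldots,\kappa^r)\in\Sigma$, and all of them give points of $\Sigma^g$. If one of these points is chosen uniformly, its surplus has the law of $\sigma^{(r)}$.
\end{lem}

\begin{proof}
Let $\rho_e$ be the measure $\rho_\ell$ for $\ell$ equal to the indicator of the edge $e$. In general, $\rho_\ell$ is the average of the $\rho_e$ with weights proportional to $\ell_e$. The graph is edge-transitive, so the surplus has the same law under every $\rho_e$, and hence under every $\rho_\ell$.

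We take $\ell$ to be the indicator of the edges of star $0$. For a measurable $F\geq0$, the area formula gives
\[
\int_{\T^{\Ed}}\ \sum_{\substack{s\in[0,2\pi)\\ \kappa+s\ell\in\Sigma^{\rm reg}}}F(\kappa+s\ell)\,\frac{d\kappa}{(2\pi)^{|\Ed|}}=2m\int F\,d\rho_\ell .
\]
For dimensional reasons, almost every circle $\{\kappa+s\ell\}$ misses $\Sigma\setminus\Sigma^{\rm reg}$. By the formula, it almost surely meets $\Sigma$ only in $\Sigma^g$, and the expected number of intersections is $2m$. The intersections are the zeros of a trigonometric polynomial of degree at most $m$ in $s$, so their number, when finite, is at most $2m$. It therefore equals $2m$ almost surely, and the chosen point has law $\rho_\ell$.
\end{proof}

For the phases $\kappa\in\T^m$ of a single star, put
\[
b_j=\frac1{\sin\kappa_j},\qquad t=\sum_{j=1}^m\cot\kappa_j,\qquad A(\kappa)=\diag(\cot\kappa_j)-\frac{bb^T}{t}.
\]
Call the star \emph{regular} if all the sines and $t$ are nonzero. At $\lambda=1$, an edge of length $\kappa_j$ has $s_e=\sin\kappa_j$ and $a_{e,v}=\cot\kappa_j$. So an eigenfunction with hub values $x$ takes the value $(b\cdot x)/t$ at the centre of a regular star. If all stars are regular, eliminating the centres shows that the eigenfunctions with eigenvalue $1$ correspond to the solutions of
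\begin{equation}\label{eq:hub}
\sum_{i=0}^rA(\kappa^i)\,x=0 .
\end{equation}

Let $\Omega$ be the set of points of the projective space of $\R^m$ with no zero coordinate. For $x\in\Omega$ define
\[
X(\kappa,x)=\frac{\sgn t}{2}\Big(1-\sgn(b\cdot x)\sum_{j=1}^m\sgn(b_jx_j)\Big).
\]

\begin{lem}\label{lem:sum}
There is a constant $C_m$ with the following property. At any point of $\Sigma^g$ where the stars $1,\dots,r$ are regular,
\[
\Big|\sigma-\frac\beta2-\sum_{i=1}^rX(\kappa^i,x)\Big|\le C_m,
\]
where $x$ is the vector of hub values of the eigenfunction.
\end{lem}

\begin{proof}
Imposing Dirichlet conditions at the hubs separates the stars and changes $N_\Gamma(1)=n-1$ by at most $m$. Up to this error, $\sigma$ is the sum over the stars of the number of zeros minus the number of eigenvalues below $1$. For star $0$ both numbers are bounded in terms of $m$, since the lengths are at most $2\pi$.

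A regular star with Dirichlet ends has the $1\times1$ vertex matrix $t$, and its edges have $w_j=b_jx_j(b\cdot x)/t$. By lemma~\ref{lem:count} it contributes
\[
\sum_{j=1}^m\frac{1-\sgn w_j}2-\frac{1-\sgn t}2=\frac{m-1}2+X(\kappa,x).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:var}
For uniform $\kappa$ we have $\E X(\kappa,x)=0$, and $x\mapsto X(\cdot,x)$ is continuous from $\Omega$ to $L^2$. The function $v(x)=\E X(\kappa,x)^2$ is at most $(m-1)/4$ and is not constant on $\Omega$.
\end{lem}

\begin{proof}
The function $X$ is odd in $\kappa$, so its mean vanishes. For each $x$ we have $b\cdot x\ne0$ almost surely, so continuity follows by dominated convergence. The $b_j$ are independent and symmetric. Expanding the square therefore gives
\begin{equation}\label{eq:v}
v(x)=\frac{m+1}4-\frac12\sum_{j=1}^m\Prob\Big(|b_jx_j|>\Big|\sum_{l\ne j}b_lx_l\Big|\Big).
\end{equation}
As $x\to(1,0,\ldots,0)$, the sum of the probabilities tends to $1$, so $v(x)\to(m-1)/4$.

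Now fix $x\in\Omega$ and condition on the numbers $y_j=|b_jx_j|$. Consider the odd function $g(\epsilon)=\sgn\sum_j\epsilon_jy_j$ on $\{\pm1\}^m$, which almost surely has values $\pm1$. The $j$-th conditional probability in \eqref{eq:v} is the probability that flipping $\epsilon_j$ changes $g$. In terms of Fourier--Walsh coefficients, the sum of these probabilities is
\[
\sum_{S\ne\emptyset}|S|\,\hat g(S)^2\geq\sum_{S\ne\emptyset}\hat g(S)^2=1 .
\]
Thus $v\le(m-1)/4$. Equality in the last display forces $g$ to be linear, hence $g=\epsilon_j$ for some $j$. This requires $y_j>\sum_{l\neq j}y_l$. For $x=\one$ and $m\geq3$, no $j$ satisfies this inequality on the event that all $|b_j|\in[1,2)$, which has positive probability. Hence $v(\one)<(m-1)/4$.
\end{proof}

We turn to the matrices in \eqref{eq:hub}. Let the components of $\kappa$ be distinct modulo $\pi$. The function $s\mapsto t(\kappa+s\one)$ then has $m$ poles modulo $\pi$, and its derivative between them is $-|b|^2$. So it has exactly $m$ zeros $z_1,\dots,z_m$ in $[0,\pi)$, all simple. Let $q_j$ be the unit vector $b/|b|$ evaluated at $\kappa+z_j\one$.

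\begin{lem}\label{lem:poles}
The vectors $q_j$ form an orthonormal basis, and
\begin{equation}\label{eq:poles}
A(\kappa+s\one)=\sum_{j=1}^m\cot(s-z_j)\,q_jq_j^T .
\end{equation}
\end{lem}

\begin{proof}
The left-hand side is meromorphic and $\pi$-periodic in $s$. With $c_j=\cot(\kappa_j+s)$, its entries are $(c_j(t-c_j)-1)/t$ on the diagonal and $-b_jb_l/t$ off it. These stay bounded at the poles of $t$. The residue at $z_j$ is $q_jq_j^T$. As $\operatorname{Im}s\to\pm\infty$, the difference of the two sides of \eqref{eq:poles} tends to $\mp i(I-\sum q_jq_j^T)$. This difference is entire and bounded, hence constant. The two limits must then agree, so both vanish.
\end{proof}

Let $q$ denote the random vector $q_J$, where $\kappa$ and $J\in\{1,\dots,m\}$ are uniform and independent. Put $Z_r=r^{-1}\sum_{i=1}^rA(\kappa^i)$.

\begin{lem}\label{lem:stable}
The matrices $Z_r$ converge in distribution to a random symmetric matrix $Z$ with
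\begin{equation}\label{eq:Z}
\E e^{i\tr PZ}=e^{-\psi(P)},\qquad\psi(P)=m\,\E|q^TPq| ,
\end{equation}
for all real symmetric $P$. The law of $Z$ has a density which is positive almost everywhere.
\end{lem}

\begin{proof}
Replacing $\kappa$ by $\kappa+s\one$, with $s$ uniform and independent, does not change its law. By \eqref{eq:poles},
\begin{equation}\label{eq:tail}
\Prob(\|A\|>y)\le m/y ,
\end{equation}
and this holds also conditionally on $\kappa$. Put $p_j=q_j^TPq_j$. Then
\[
\frac r\pi\int_0^\pi\Big[1-\cos\Big(\frac1r\sum_jp_j\cot(s-z_j)\Big)\Big]ds\longrightarrow\sum_j|p_j| .
\]
Indeed, the complement of a neighbourhood of the $z_j$ contributes $O(1/r)$. Near $z_j$, dropping the other terms of the sum costs $O(r^{-1}\log r)$. What remains tends to $|p_j|$, because $\cot(s-z_j)$ is a standard Cauchy variable.

By \eqref{eq:tail} the left-hand side is bounded uniformly in $\kappa$ and $r$, so we may average over $\kappa$. As $A$ is odd in $\kappa$, we get $\E e^{i\tr PA/r}=1-\psi(P)/r+o(1/r)$. L\'evy's continuity theorem proves the convergence.

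Suppose that $\psi(P)=0$. By continuity, $b^TPb=0$ whenever $b_j=\pm\sqrt{1+c_j^2}$ with arbitrary signs and $\sum c_j=0$. Varying the signs shows that $P$ is diagonal. Taking $c_j=-c_l\to\infty$ and the other components zero gives $P_{jj}+P_{ll}=0$ for all $j\ne l$. Since $m\ge3$, this forces $P=0$.

Thus $\psi$ is a norm and $e^{-\psi}$ decays exponentially. It follows that $Z$ has a real-analytic density, whose zero set has measure zero.
\end{proof}

From now on $Z$ and $q$ are independent. By lemma~\ref{lem:stable}, almost surely $Z$ is invertible, $q^TZ^{-1}q\neq0$, and $Z^{-1}q\in\Omega$. Any nonzero vector can be mapped to any other by an invertible symmetric matrix, namely a multiple of a reflection. Hence $Z^{-1}q$ falls in each nonempty open subset of $\Omega$ with positive probability. By lemma~\ref{lem:var}, the variable
\begin{equation}\label{eq:Y}
Y=\frac{v(Z^{-1}q)}{m-1}
\end{equation}
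takes values in $[0,1/4]$ and is not almost surely constant. In particular $\E Y>0$.

\begin{proof}[Proof of theorem~\ref{thm:limit}]
Sample the surplus as in lemma~\ref{lem:sample}, which also shows that its law does not depend on the lengths. Let $x_r\in\Omega$ be the hub vector at the chosen point, and put
\[
G_r(x)=r^{-1/2}\sum_{i=1}^rX(\kappa^i,x).
\]
Lemma~\ref{lem:sum} gives
\begin{equation}\label{eq:approx}
\sigma^{(r)}-\beta/2=\sqrt r\,G_r(x_r)+O(1).
\end{equation}
On each orthant, the functions $X(\cdot,x)$ have the form required in theorem~\ref{thm:emp}. Hence $G_r$ converges in distribution, in the supremum norm, to a centred Gaussian process $G$. By lemma~\ref{lem:var}, $G$ has continuous paths on $\Omega$ and $\E G(x)^2=v(x)$.

\emph{Step 1: independence of $G$ and $Z$.}
Let $U$ be a finite linear combination of functions $X(\cdot,x)$. It is bounded, so by \eqref{eq:tail} the covariance of $e^{iU/\sqrt r}$ and $e^{i\tr PA/r}$ is at most
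\[
Cr^{-1/2}\,\E\min(1,\|A\|/r)=O(r^{-3/2}\log r)=o(1/r)
\]
in modulus. Taking $r$-th powers, we see that the joint characteristic functions factorize in the limit. Therefore $(G_r,Z_r)\to(G,Z)$ with $G$ and $Z$ independent. The phases $\kappa^0$ and the label of the chosen root are independent of $(G_r,Z_r)$.

\emph{Step 2: the limit of $x_r$.}
Fix $\kappa^0$, with its associated $z_j$ and $q_j$. Consider a deterministic sequence $Z_r\to Z$ such that $Z$ is invertible and all $q_j^TZ^{-1}q_j\ne0$. For $s\neq z_j$ close to $z_j$, star $0$ is regular. Substitute $\cot(s-z_j)=r\tau$, with $s\to z_j$. By \eqref{eq:poles}, the matrix in \eqref{eq:hub} divided by $r$ satisfies
\[
Z_r+r^{-1}A(\kappa^0+s\one)\longrightarrow Z+\tau q_jq_j^T ,
\]
uniformly for $\tau$ in compact subsets of $\R\setminus\{0\}$. The determinant of the limit is $(1+\tau q_j^TZ^{-1}q_j)\det Z$. It changes sign at a nonzero value of $\tau$, and there the kernel is spanned by $Z^{-1}q_j$.

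So for large $r$ there is a root $s=z_j+o(1)$ whose hub vector tends to $Z^{-1}q_j$ in projective space. By periodicity, $s+\pi$ is a root with the same hub vector. These are all the $2m$ roots of lemma~\ref{lem:sample}. The extended continuous mapping theorem \cite[Theorem 1.11.1]{VW} now gives
\[
(G_r,x_r)\ \xrightarrow{\ d\ }\ (G,Z^{-1}q),
\]
with $G$, $Z$ and $q$ independent.

\emph{Step 3: conclusion.}
Since $G$ has continuous paths, $G_r(x_r)$ converges in distribution to $G(Z^{-1}q)$. Given $Z$ and $q$, this is a centred normal variable with variance $v(Z^{-1}q)$. By \eqref{eq:approx} and $\beta=(m-1)r$,
\[
\frac{\sigma^{(r)}-\beta/2}{\sqrt\beta}\ \xrightarrow{\ d\ }\ \sqrt Y\,\xi .
\]
The fourth moments of the left-hand side are bounded, by \eqref{eq:approx} and theorem~\ref{thm:emp}. The first two moments therefore converge, and $\Var\sigma^{(r)}/\beta\to\E Y$. Finally, $\E(Y^2)>(\E Y)^2$ because $Y$ is not constant.
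\end{proof}

\section{A discussion}

For Schr\"odinger operators, section~\ref{sec:formula} settles the range of the approach of \cite{BBS}. The spectra of $\Gamma$ and of the graphs $\Gamma_C$ give the nodal count on every graph. The values of their counting functions at $\lambda_n$ give it exactly on the graphs in which no two cycles share an edge. The negative part of this statement does not exclude special formulas for the Neumann Laplacian on particular graphs. Mandarin graphs, for instance, have an unusually rigid nodal count \cite{BBW}.

Theorem~\ref{thm:limit} shows that the Gaussian conjecture cannot be repaired by restricting the edge lengths, by excluding loops and multiple edges, or by imposing a fixed lower bound on the connectivity. The mechanism relies on a bounded number of vertices of very large degree, and it says nothing about graphs of bounded degree. The second assertion of \cite[Conjecture 3.1]{ABB24}, that $\Var\sigma$ is of order $\beta$, holds for our examples. We have neither proved nor disproved it for general graphs.

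\appendix
\section{Spectral averages and empirical processes}

The first theorem goes back to Barra and Gaspard \cite{BaGa}. Parts (1) and (2) are in \cite[Sections 1 and 3]{CdV15}, and part (3) is in \cite[Section 3 and Appendix A]{ABB18}.

Let $\Gamma$ be connected, without loops or vertices of degree two, with $V=0$ and Neumann conditions. Put $\T=\R/2\pi\mathbb Z$, and identify $\kappa\in\T^{\Ed}$ with a vector of edge lengths in $(0,2\pi]^{\Ed}$. Let $\Sigma\supset\Sigma^{\rm reg}\supset\Sigma^g$ be the sets of those $\kappa$ for which $1$ is, respectively, an eigenvalue, a simple eigenvalue and a generic eigenvalue. For $\kappa\in\Sigma^g$, let $\sigma(\kappa)$ be the surplus of this eigenvalue.

\begin{thm}\label{thm:BG}
\leavevmode
\begin{enumerate}
\item $\Sigma$ is the zero set of a real trigonometric polynomial of degree at most one in each variable. The set $\Sigma\setminus\Sigma^{\rm reg}$ has dimension at most $|\Ed|-2$. The set $\Sigma^{\rm reg}$ is a smooth hypersurface, with a unit normal $\nu$ whose components are nonnegative.
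\item Let $dS$ be the surface measure. For every nonzero $\ell\in[0,\infty)^{\Ed}$,
\[
d\rho_\ell=\frac{\pi}{(2\pi)^{|\Ed|}}\,\frac{\ell\cdot\nu}{\sum_e\ell_e}\,dS
\]
is a probability measure on $\Sigma^{\rm reg}$.
\item We have $\rho_\ell(\Sigma^g)=1$. If $\ell$ is a vector of rationally independent edge lengths, the limiting frequency of $\sigma_n=j$ among the generic eigenvalues is $\rho_\ell\{\kappa:\sigma(\kappa)=j\}$.
\end{enumerate}
\end{thm}

The sources state the identities for the total mass when $\ell$ is positive. They extend to nonnegative $\ell$ by linearity.

The second theorem is the uniform central limit theorem, with its moment bound, for a bounded Vapnik--Chervonenkis class. See \cite[Lemmas 2.6.15 and 2.6.18, Theorems 2.5.2, 2.6.7 and 2.14.1]{VW}.

\begin{thm}\label{thm:emp}
Let $\kappa^1,\kappa^2,\ldots$ be independent and identically distributed in $\T^m$. Let $\mathcal F$ be a finite union of classes of the form $\{g_0+g_1\sgn(b\cdot x):x\in O\}$, where $g_0,g_1$ are bounded Borel functions, $b$ is a Borel map to $\R^m$, and $O\subset\R^m$ is open. Then
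\[
G_r(F)=r^{-1/2}\sum_{i=1}^r\big(F(\kappa^i)-\E F\big)
\]
converges in distribution in $\ell^\infty(\mathcal F)$ to a tight centred Gaussian process with the same covariance. The paths of the limit are continuous with respect to the $L^2$ distance. Moreover, $\sup_r\E\sup_{F\in\mathcal F}|G_r(F)|^4<\infty$.
\end{thm}

\end{document}
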